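\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
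\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{Logarithmic connections and a Torelli theorem for singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a plane curve singularity is determined up to biholomorphism by the set of monodromy data which are realized by flat logarithmic connections with affine structure group. More precisely, the isomorphism of fundamental groups given by a topological equivalence comes from a biholomorphism if and only if it preserves the solvability of the Riemann--Hilbert problem. Furthermore, every plane curve singularity has a single monodromy datum whose Riemann--Hilbert problem can be solved for that singularity and for no other of the same topological type. The proofs rest on a Tannaka duality theorem at the singular point, and on a connection, built from the log canonical threshold, which presents the maximal ideal. In arbitrary dimension, we show that an isolated hypersurface singularity is determined by the solvable Riemann--Hilbert problems along its discriminant.
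\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the Riemann--Hilbert problem at a singular point of a hypersurface $D\subset X$. In the simplest case, $D$ is a germ of plane curve, and one looks for an integrable system
\[
ds=\Omega s+\beta
\]
with prescribed monodromy and prescribed growth along the branches of $D$. Here $\Omega$ is a matrix and $\beta$ is a vector of $1$-forms with logarithmic poles in the sense of Saito \cite{Sa80}. Such a system is a flat logarithmic connection for the affine group $\Aff(r)=GL(r,\C)\ltimes\C^r$. The problem is posed in terms of the topology of $D$ alone. We show that its answer encodes the whole analytic structure of $D$.

Along smooth and normal crossing divisors, logarithmic connections are well understood through the work of Deligne \cite{Del70}, \cite[Appendix C]{EV}, Simpson \cite{Sim}, Ogus \cite{Ogus} and Boalch \cite{Boa}. Following \cite{GLP}, Bischoff \cite{B1} treats them as representations of the twisted fundamental groupoid $\Pi(X,D)$. For smooth $D$ and a reductive structure group, he obtains a functorial classification by generalized monodromy data. In particular, these connections see only the topology of the pair $(X,D)$.

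When $D$ is singular, this classification applies away from the singular locus, and it remains to decide which connections extend across that locus. This is the \emph{extension problem} of \cite{B3}. For vector bundles along a plane curve there is no obstruction, by theorems of Kita \cite{Kit} and Mebkhout \cite{Meb}. On the other hand, \cite{B3} gives examples which do not extend, both in higher dimensions and for a Borel subgroup in dimension two. Normal forms along weighted homogeneous free divisors are constructed in \cite{B2}. It is also known that logarithmic forms detect whether a plane curve is quasi-homogeneous \cite{CMNC}.

We prove that the obstruction to the extension problem is a complete analytic invariant. Let $h\colon(X',D')\to(X,D)$ be a topological equivalence between arbitrary reduced plane curve singularities. It transports monodromy data from $D$ to $D'$. Theorem~\ref{torelli} states that the following conditions are equivalent.
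\begin{enumerate}
\item Up to conjugation, the isomorphism $\pi_1(X'\setminus D')\to\pi_1(X\setminus D)$ defined by $h$ is induced by a biholomorphism $(X',D')\to(X,D)$.
\item Every affine Riemann--Hilbert problem which is solvable for $D$ is carried by $h$ to one which is solvable for $D'$.
\end{enumerate}
In Theorem~\ref{single} we show that one problem suffices to recognize the analytic type. That is, there is a monodromy datum which is solvable for $D$ and for no topologically equivalent curve that is not isomorphic to $D$.

In the system above, the translation part of the monodromy consists of the twisted periods of $\beta$. These results are therefore Torelli theorems, in which the role of the Hodge filtration is played by the periods of logarithmic $1$-forms with coefficients in arbitrary local systems. For compact Riemann surfaces, non-abelian Torelli theorems have been obtained by Hain and Pulte \cite{Hain} and, in Tannakian form, by Biswas, dos Santos, Dumitrescu and Heller \cite{BDDH}. For plane curve singularities, Kaenders \cite{Kae} introduced period maps based on the fundamental group. Hertling's Torelli conjecture \cite{Her} concerns a different invariant, the Brieskorn lattice, and we make no claim about it.

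The proof has two ingredients. Since monodromy data live on the punctured germ, the first task is to locate the missing point. In Proposition~\ref{maxideal} we write down a topologically defined datum whose connection $E$ has a horizontal map $E\to\cO$ with image exactly the maximal ideal. It is an extension of the trivial connection by copies of $d+\alpha\,df/f$, where $\alpha$ is the log canonical threshold of $D=\{f=0\}$. The second ingredient is Theorem~\ref{tannaka}, which says that a tensor functor on logarithmic connections is the pullback along a formal map, provided that it preserves surjections and is centred at the singular point. Here we replace $\Pi(X,D)$ by the spectrum of the ring of matrix coefficients of its representations. This ring turns out to be flat, because second syzygies on a smooth surface are free.

Section~\ref{higher} deals with higher dimensions. In dimension three the affine group is no longer needed: Corollary~\ref{linear} shows that the extension problem for vector bundles already detects all the moduli of plane curves. Corollary~\ref{families} shows that, along the total space of an equisingular family, the extension problem is always solvable exactly when the family is trivial. Finally, Theorem~\ref{discriminant} states that an isolated hypersurface singularity, in any given number of variables, is determined by the solvable Riemann--Hilbert problems along its discriminant.

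\section{Logarithmic connections and monodromy data}\label{data}

In this section we formulate the Riemann--Hilbert problem at a singular point. Let $D\subset X$ be a germ of reduced hypersurface at the origin of $\C^n$, represented in a small Milnor ball. We write $\cO$ for the local ring at the origin and $\m$ for its maximal ideal. Let $X^\times$ be the complement of the singular locus of $D$. For each irreducible component $D_i$ of $D$, let $D_i^\times=D_i\cap X^\times$.

A \emph{logarithmic module} is a finitely generated $\cO$-module with a flat connection along the module $T_X(-\log D)$ of vector fields tangent to $D$. If it is free over $\cO$, we call it simply a \emph{connection}. Connections and horizontal maps form a rigid $\C$-linear tensor category $\Conn(X,D)$. When $D$ is a free divisor, for instance a plane curve, this is the category of germs of linear representations of $\Pi(X,D)$ \cite{B2}. By Hartogs' theorem, restriction to $X^\times$ is fully faithful, and a logarithmic connection on $X^\times$ extends to $X$ as soon as its underlying vector bundle does.

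Let $\Gamma=\pi_1(X\setminus D)$. After choosing a path from the basepoint, the fundamental group of a punctured tubular neighbourhood of $D_i^\times$ maps onto a subgroup $P_i\subset\Gamma$. The positive meridian $l_i$ is a central element of $P_i$. We call $(\Gamma,P_i,l_i)$ the \emph{peripheral system} of $D$. Isomorphisms of peripheral systems are allowed to permute the components and to change the paths.

\begin{definition}
A \emph{monodromy datum} is a finite-dimensional representation $V$ of $\Gamma$ together with, for each $i$, a finite, decreasing, left continuous, $P_i$-invariant filtration $(F_i^aV)_{a\in\R}$. The eigenvalues of $l_i$ on the graded piece of degree $a$ are required to lie in $e^{2\pi i a}\R_{>0}$. Morphisms are equivariant maps preserving the filtrations. We denote the resulting tensor category by $\Mon(D)$ and its unit by $\one$.
\end{definition}

A logarithmic connection on $X^\times$ has such a datum. Take for $V$ its multivalued flat sections. If $z$ is a local equation of $D_i^\times$, the \emph{order} of $v\in V$ along $D_i$ is the supremum of the numbers $a$ such that $v=O(|z|^a)$ in sectors. Let $F_i^aV$ consist of the sections of order at least $a$. The next statement is the classification of \cite[Section 5]{B1} for vector bundles, in the filtered form which goes back to Levelt and Deligne; see \cite[Appendix C]{EV} and \cite{Sim}.

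\begin{proposition}\label{RH}
This construction is a tensor equivalence from flat logarithmic connections on vector bundles over $X^\times$ to $\Mon(D)$.
\end{proposition}

\begin{proof}
Near a point of $D_i^\times$, parallel transport along $D_i$ shows that a connection is pulled back from a transverse disc. By the Levelt normal form it has a fundamental solution $z^Sz^N$. Here $S$ is semisimple, $N=\sum_{j\ge0}N_j$ is nilpotent, and $[S,N_j]=jN_j$. The space $F_i^a$ is the sum of the eigenspaces of $S$ for eigenvalues of real part at least $a$. This gives the condition on $l_i$ and the compatibility with tensor products and duals.

A single-valued flat section is holomorphic across $D_i^\times$ if and only if its order is non-negative. Applying this to bundles of homomorphisms proves full faithfulness.

Given a datum, split $F_i$ compatibly with the semisimple part of $l_i$. On the $\lambda$-eigenspace in degree $a$, let $S$ be the scalar $s$ with $e^{2\pi is}=\lambda$ and $\operatorname{Re}s=a$. Let $2\pi iN$ be the logarithm of the unipotent part of $l_i$. Then $z^Sz^N$ defines a local extension with the required filtration. These extensions glue by full faithfulness.
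\end{proof}

Note that a holomorphic flat section is nowhere zero along $D_i^\times$ if its order is $0$, and vanishes along $D_i^\times$ otherwise.

\begin{definition}
A datum $V$ is \emph{realizable} if its connection extends to an object $E$ of $\Conn(X,D)$. An \emph{affine datum} is a morphism $p\colon V\to\one$ with $p(F_i^0V)=\C$ for all $i$. It is \emph{solvable} if $V$ is realizable and the induced map $p\colon E\to\cO$ is surjective.
\end{definition}

The map defined by an affine datum is surjective over $X^\times$. The frames $(e_0,\dots,e_r)$ with $p(e_0)=1$ and $p(e_j)=0$ for $j>0$ form a principal $\Aff(r)$-bundle on $X^\times$ with a flat logarithmic connection. The datum is solvable exactly when this principal bundle extends over the origin. In that case, the connection matrix in such a frame gives the forms $\Omega$ and $\beta$ of the introduction. Every horizontal surjection $E\to\cO$ arises from a solvable affine datum. Also, $V$ is realizable if and only if the projection $V\oplus\one\to\one$ is solvable.

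An isomorphism $h$ from the peripheral system of $D'$ to that of $D$ induces a tensor equivalence
\[
h^*\colon\Mon(D)\to\Mon(D').
\]
It takes the inclusion $\cO(-D)\to\cO$ to the inclusion $\cO'(-D')\to\cO'$, since $\cO(-D)$ corresponds to the trivial representation placed in degree $-1$ along every component.

\section{Refresher on plane curve singularities}\label{refresher}

From here until the end of Section~\ref{curves}, $X=(\C^2,0)$ and $D=\{f=0\}$ is reduced and singular, with Milnor number $\mu\geq1$. Our references for the standard facts are \cite{GLS,Wall}.

A \emph{topological equivalence} $h\colon(X',D')\to(X,D)$ is a germ of homeomorphism preserving the orientations of the ambient space and of the branches. It induces an isomorphism of peripheral systems.

Let $\pi\colon\widetilde X\to X$ be the minimal embedded resolution which factors through the blow-up of the origin. Let $C_j$ be the components of $\pi^{-1}(D)$. Write $N_j$ for the order of $f$ along $C_j$, and $\nu_j-1$ for the order of $dx\wedge dy$. The \emph{log canonical threshold} is
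\[
\alpha=\min_j\ \nu_j/N_j.
\]
It is a topological invariant, and $0<\alpha<1$ unless $D$ is a node. We will also use finite determinacy: a function congruent to $f$ modulo $\m^{\mu+2}$ is obtained from $f$ by a change of coordinates.

\begin{theorem}[Mebkhout {\cite[Theorem 10.3-3]{Meb}}]\label{mebkhout}
For a plane curve, every monodromy datum is realizable. Hence $\Conn(X,D)\cong\Mon(D)$.
\end{theorem}

\begin{proof}
We include a proof for convenience. Regard the connection as defined on $\widetilde X\setminus\pi^{-1}(0)$. Away from the strict transform, extend it across $\pi^{-1}(0)$ by Deligne's extension with exponents of real part in $[0,1)$.

Consider a bidisc in which the strict transform is $\{z=0\}$ and the exceptional curve is $\{w=0\}$. Parallel transport around $w=0$ gives a horizontal automorphism $T$ of the restriction $E_1$ to a disc $\{w=w_0\}$. The horizontal endomorphisms of $E_1$ form a finite-dimensional algebra. So $T=e^{2\pi iB}$ for a horizontal $B$ whose eigenvalues have real part in $[0,1)$. Our connection is then the pullback of $E_1$, modified by $-B\,dw/w$. This model is defined on the whole bidisc and agrees with Deligne's extension where $z\neq0$.

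We obtain a vector bundle on $\widetilde X$. The double dual of its direct image is a reflexive sheaf on a smooth surface, and is therefore locally free.
\end{proof}

Thus a topological equivalence induces a tensor equivalence $h^*\colon\Conn(X,D)\to\Conn(X',D')$. The point of this paper is that it need not preserve surjections.

We need two properties of the group $\Gamma$. The Milnor fibration gives an exact sequence
\[
1\to\Lambda\to\Gamma\to\Z\to1,
\]
where $\Lambda$ is free of rank $\mu$ and each $l_i$ maps to $1$.

\begin{lemma}\label{normalizer}
Each $P_i$ is its own normalizer. Consequently, up to isomorphism, $h^*$ depends only on the conjugacy class of $h_*\colon\Gamma'\to\Gamma$.
\end{lemma}

\begin{proof}
The group $P_i\cap\Lambda$ is generated by a boundary loop of the Milnor fibre. This fibre is an orientable surface other than a disc, so $P_i\cap\Lambda$ is a maximal cyclic subgroup of $\Lambda$, and is self-normalizing in $\Lambda$. Any element normalizing $P_i$ can be moved into $\Lambda$ by a power of $l_i$. This proves the first claim.

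The bijection of branches is determined by the action of $h_*$ on homology. The filtrations of $h^*V$ are $g_iF_i$, for elements $g_i$ with $h_*(P_i')=g_iP_ig_i^{-1}$. By the first claim, this equation determines the coset $g_iP_i$.
\end{proof}

\begin{lemma}\label{inner}
Let $\sigma$ be an automorphism of $\Gamma$. If $\rho\circ\sigma$ is conjugate to $\rho$ for every finite quotient $\rho\colon\Gamma\to Q$, then $\sigma$ is inner.
\end{lemma}

\begin{proof}
We use three results from geometric group theory.
\begin{itemize}
\item The fundamental group of a compact orientable $3$-manifold is conjugacy separable \cite{HWZ}.
\item Such a group is acylindrically hyperbolic, or has an infinite cyclic normal subgroup, or is virtually polycyclic \cite[Theorem 2.8]{MO}.
\item In an acylindrically hyperbolic group with no non-trivial finite normal subgroup, an automorphism preserving every conjugacy class is inner \cite[Corollary 1.5]{AMS}.
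\end{itemize}
By the first, $\sigma$ preserves every conjugacy class. If $D$ is a node, then $\Gamma$ is abelian and we are done.

Otherwise $\Lambda$ is non-abelian. Its centralizer $Z$ is a normal subgroup with $Z\cap\Lambda=1$. A finite normal subgroup of $\Gamma/Z$ meets the image of $\Lambda$ trivially, and so commutes with it. Any $g$ in its preimage satisfies $[g,\Lambda]\subset Z\cap\Lambda=1$, so this subgroup is trivial.

If $Z\ne1$, then $\Gamma/Z$ contains $\Lambda$ with finite index and is non-elementary hyperbolic. If $Z=1$, then $\Gamma$ has no infinite cyclic normal subgroup, since such a subgroup would centralize $\Lambda$. Then $\Gamma$ is acylindrically hyperbolic by the second result. In both cases the third result applies to $\Gamma/Z$. After composing with an inner automorphism, we have $\sigma(g)g^{-1}\in Z$ for all $g$. This element is also a commutator, so it lies in $\Lambda$ and is trivial.
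\end{proof}

\section{Logarithmic connections: The maximal ideal}\label{point}

In this section we construct a connection which presents $\m$. Assume for the moment that $D$ is not a node, and let
\[
L=(\cO,\ d+\alpha\,df/f).
\]
We use the same letter for its local system on $X\setminus D$. This local system is unitary, and every meridian acts by $e^{-2\pi i\alpha}\neq1$.

A holomorphic $2$-form $\omega$ may be viewed as a closed form with values in the dual connection $L^*$. In a flat frame it is written $f^{-\alpha}\omega$. It has a class $[\omega]\in H^2(X\setminus D,L^*)$. The following lemma is a version of Varchenko's description of the smallest exponent of a singularity \cite{Var}. We give a direct proof.

\begin{lemma}\label{periods}
For $g\in\cO$, the class $[g\,dx\wedge dy]$ vanishes if and only if $g\in\m$.
\end{lemma}

\begin{proof}
Put $a_j=\nu_j-\alpha N_j\ge0$. On the strict transform of $D$ we have $a_j=1-\alpha>0$. Near a crossing of $C_j=\{z=0\}$ and $C_k=\{w=0\}$,
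\begin{equation}\label{localform}
f^{-\alpha}\,dx\wedge dy=u\,z^{a_j}w^{a_k}\,\frac{dz}{z}\wedge\frac{dw}{w},
\end{equation}
where $u$ is a unit.

Suppose first that $g\in\m$. Let $b_j=a_j+1$ if $C_j$ is exceptional, and $b_j=a_j$ otherwise. All the $b_j$ are positive. Let $K^\bullet$ be the complex of sheaves on $\widetilde X$ consisting of the $L^*$-valued forms which, in a flat frame, are $z^{b_j}w^{b_k}$ times a logarithmic form. At a smooth point of $\pi^{-1}(D)$ the factor in $w$ is omitted.

At any point of $C_j$, the Lie derivative along $z\partial_z$ multiplies the terms in $z^{b_j+m}$ by $b_j+m>0$. It is therefore invertible on the stalk of $K^\bullet$. It is also null-homotopic by Cartan's formula. Hence $K^\bullet$ is exact along the compact curve $\pi^{-1}(0)$, and
\[
\varinjlim_\epsilon\ \mathbb H^2(\pi^{-1}(B_\epsilon),K^\bullet)=0.
\]
Since $g$ vanishes on $\pi^{-1}(0)$, the form $g\,dx\wedge dy$ is a section of $K^2$. Its class therefore vanishes on $B_\epsilon\setminus D$ for small $\epsilon$. The inclusion of $B_\epsilon\setminus D$ in $X\setminus D$ is a homotopy equivalence, so $[g\,dx\wedge dy]=0$.

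It remains to show that $[dx\wedge dy]\ne0$. Choose an exceptional component $C_j$ with $a_j=0$. If it meets a component with $a_k=0$, then $L^*$ is trivial on a small torus around the crossing. By \eqref{localform} the integral over this torus is $(2\pi i)^2u(0)\ne0$.

Otherwise, let $C^\circ$ be $C_j$ with the crossings removed. The local system $L^*$ extends across $C^\circ$. Our form has a logarithmic pole there, and its residue $\xi$ is a nowhere vanishing holomorphic $L^*$-valued $1$-form on $C^\circ$. The residue map in cohomology sends $[dx\wedge dy]$ to $[\xi]\in H^1(C^\circ,L^*)$.

If $[\xi]=0$, then $\xi=\nabla v$ for a section $v$, which is necessarily holomorphic. Near each puncture, $\xi$ is $w^{a_k-1}dw$ times a holomorphic function, with $a_k>0$. So the unitary norm $|v|$ is bounded. A bounded subharmonic function on a punctured compact curve is constant. Hence $v$ is flat and $\xi=0$, which is a contradiction.
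\end{proof}

We now define an affine datum $q\colon W\to\one$. Let $H=H^1(\Gamma,L)$, and let
\[
0\to L\otimes H^*\to W\xrightarrow{\ q\ }\C\to0
\]
be the universal extension of representations. Since $l_i$ acts on $L$ by a scalar different from $1$, it fixes a unique line in $W$, and this line is preserved by $P_i$. Define $F_i$ by placing this line in degree $0$ and $L\otimes H^*$ in degree $-\alpha$.

If $D$ is a node, we let $q$ instead be the datum of the sum map $\cO(-D_1)\oplus\cO(-D_2)\to\cO$. In either case $q$ depends only on the peripheral system and on $\alpha$. So every topological equivalence carries the datum $q$ of $D$ to the datum $q$ of $D'$.

\begin{proposition}\label{maxideal}
Let $E$ be the connection corresponding to $W$. The image of $q\colon E\to\cO$ is $\m$.
\end{proposition}

\begin{proof}
This is clear for a node, so we exclude that case. Let $K\subset S^3$ be the link of $D$. The local system $L$ has no cohomology on the boundary of a tubular neighbourhood of $K$. Hence $H^1_c(S^3\setminus K,L)\cong H$.

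Using the conic structure, we can thus represent a basis of $H$ by smooth $1$-forms $\gamma_1,\dots,\gamma_r$ on $X^\times$ which vanish near $D\setminus\{0\}$ and satisfy $d\gamma_j+\alpha\frac{df}{f}\wedge\gamma_j=0$. On the trivial smooth bundle over $X^\times$ with frame $e_0,\dots,e_r$, set
\[
\nabla e_0=\sum_{j\geq1}\gamma_j\,e_j,\qquad \nabla e_j=\alpha\frac{df}{f}\,e_j\quad(j\ge1).
\]
This connection is flat, and near $D\setminus\{0\}$ it equals $\cO\oplus L^{r}$. Its $(0,1)$-part is a holomorphic structure for which $\nabla$ is logarithmic. Its monodromy datum is $W$, with $q$ given by the coefficient of $e_0$. So it is the restriction of $E$ to $X^\times$.

By Hartogs' theorem, $g\in\cO$ lies in the image of $q$ if and only if there is a holomorphic section $ge_0+\sum u_je_j$ on a punctured neighbourhood of the origin. This means that each $g\gamma_j^{0,1}$ is $\bar\partial$-exact there.

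The first cohomology of the structure sheaf of a punctured bidisc consists of Laurent series $\sum_{a,b\geq1}c_{ab}x^{-a}y^{-b}$. Up to a non-zero constant, $c_{ab}$ is the integral over $S^3$ of the product of a Dolbeault representative with $x^{a-1}y^{b-1}dx\wedge dy$. Therefore $g$ is in the image of $q$ if and only if
\[
\int_{S^3}\gamma_j\wedge g\omega=0
\]
for all $j$ and all holomorphic $2$-forms $\omega$. These integrals compute the Poincar\'e pairing between $H^1_c(S^3\setminus K,L)$ and $H^2(S^3\setminus K,L^*)$, which is perfect. So the condition says that $[g\omega]=0$ for all $\omega$. By Lemma~\ref{periods}, this is equivalent to $g\in\m$.
\end{proof}

\section{Tannaka duality}\label{duality}

In this section we recover maps to $X$ from their effect on connections. The strategy is that of Deligne \cite{Del90} and Lurie \cite{Lur}. The use of a cofiltered category of elements to obtain flatness is also familiar in this context; see Sch\"appi \cite{Sch}. What is specific to our situation is that $\Conn(X,D)$ has kernels, and that it sees the reduced origin by Proposition~\ref{maxideal}.

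Let $S$ be a complete Noetherian local $\C$-algebra with algebraically closed residue field $k$, and let $\Free(S)$ be the category of finite free $S$-modules. Fix a $\C$-linear symmetric tensor functor
\[
\Phi\colon\Conn(X,D)\to\Free(S)
\]
with the following properties:
\begin{enumerate}
\item[(a)] if $p\colon E\to\cO$ is surjective, then so is $\Phi(p)$;
\item[(b)] $\Phi(q)$ is not surjective.
\end{enumerate}

\subsection{The ring of matrix coefficients}

Let $\mathcal I$ be the category of pairs $(E,e)$, where $E$ is a connection and $e\in E$ is any element. A morphism $(E,e)\to(E',e')$ is a horizontal map sending $e$ to $e'$. This category is essentially small, and it has finite products.

The kernel of a horizontal map between connections is a second syzygy over a regular local ring of dimension two. It is therefore free, and so it is again a connection. Hence $\mathcal I$ has equalizers, and it is cofiltered. Define
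\[
R=\varinjlim_{(E,e)\in\mathcal I^{op}}\Phi(E)^*,
\]
and write $[\lambda,e]$ for the image of $\lambda\in\Phi(E)^*$ at the index $(E,e)$.

The symbol $[\lambda,e]$ is $S$-linear in $\lambda$. It is also $\C$-linear in $e$, as one sees by using scalar multiplication on $E$, and the sum and the two projections $E\oplus E\to E$. The formula
\[
[\lambda,e]\,[\lambda',e']=[\lambda\otimes\lambda',e\otimes e']
\]
makes $R$ a commutative $S$-algebra. Its unit is $[1,1]$, at the index $(\cO,1)$.

\begin{lemma}\label{represent}
Let $T$ be an $S$-algebra. The $S$-algebra maps $R\to T$ correspond to pairs $(\varphi,\eta)$, where $\varphi\colon\cO\to T$ is a $\C$-algebra map and $\eta_E\colon E\otimes_{\cO,\varphi}T\to\Phi(E)\otimes_ST$ is an isomorphism of tensor functors.
\end{lemma}

\begin{proof}
An $S$-linear map $\chi\colon R\to T$ is the same as a natural family of $\C$-linear maps $\eta_E\colon E\to\Phi(E)\otimes_ST$, through the formula $\lambda(\eta_E(e))=\chi([\lambda,e])$. The map $\chi$ is a ring homomorphism exactly when $\eta(e\otimes e')=\eta(e)\otimes\eta(e')$ and $\eta_\cO(1)=1$. In that case $\varphi=\eta_\cO$ is a ring homomorphism, and each $\eta_E$ is $\varphi$-semilinear. The resulting morphism of tensor functors is invertible because $\Conn(X,D)$ is rigid.
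\end{proof}

\begin{lemma}\label{flat}
The algebra $R$ is flat over $S$. Moreover, $R_k=R\otimes_Sk$ is isomorphic to the coordinate ring of an affine group scheme over $k$.
\end{lemma}

\begin{proof}
A filtered colimit of free modules is flat.

Suppose that $R_k=0$. Then the unit already vanishes at some stage of the colimit. So there is a morphism $p\colon(E,e)\to(\cO,1)$ with $\Phi(p)\otimes k=0$. But $p$ is surjective, and this contradicts (a). Thus $R_k\ne0$.

Let $T$ be a $k$-algebra, and let $(\varphi,\eta)$ be a $T$-point. By (b), $\Phi(q)\otimes T=0$. By Proposition~\ref{maxideal} and the naturality of $\eta$, we get $\varphi(\m)=0$. So $\varphi$ is evaluation at the origin, and $\Spec R_k$ is the scheme of tensor isomorphisms from $E\mapsto(E/\m E)\otimes_\C k$ to $\Phi\otimes k$.

Being non-empty, this scheme is a torsor under the affine group scheme of tensor automorphisms of $\Phi\otimes k$. Over an algebraically closed field, every torsor under an affine group scheme is trivial, with no finiteness assumption \cite[Theorem 1.1]{Wib}.
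\end{proof}

\subsection{Reconstruction}

\begin{theorem}\label{tannaka}
If $\Phi$ satisfies (a) and (b), then there are a local homomorphism of $\C$-algebras $\varphi\colon\cO\to S$ and an isomorphism of tensor functors $E\otimes_{\cO,\varphi}S\cong\Phi(E)$. In particular, $\varphi(\m)S$ is the image of $\Phi(q)$, and $\varphi(f)S$ is the image of $\Phi(\cO(-D)\to\cO)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{represent} we need an $S$-algebra map $R\to S$. Lemma~\ref{flat} gives a map $R\to k$, which we lift one order at a time.

Write $R=P/I$, where $P$ is a polynomial algebra over $S$ in possibly infinitely many variables. By flatness, $I_k=I\otimes_Sk$ is the kernel of $P_k\to R_k$. Let $\n\subset P_k$ be the ideal of our $k$-point. The kernel of
\begin{equation}\label{conormal}
I_k/\n I_k\to\n/\n^2
\end{equation}
is the Andr\'e--Quillen homology group $H_1(k,R_k,k)$. This homology commutes with filtered colimits of algebras and vanishes for smooth algebras \cite{And}. A commutative Hopf algebra over $k$ is the union of its finitely generated Hopf subalgebras, and in characteristic zero these are smooth by Cartier's theorem. Hence \eqref{conormal} is injective.

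Suppose that we have a lift $R\to S/\m_S^j$, and put $J=\m_S^j/\m_S^{j+1}$. Choose a further lift $\chi\colon P\to S/\m_S^{j+1}$. It sends $I$ into $J$, through a linear map $I_k/\n I_k\to J$. Extend this map to $\n/\n^2$, and let $\partial\colon P\to J$ be the corresponding $S$-linear derivation. Then $\chi-\partial$ is an algebra map which kills $I$. This is the next lift, and the limit is a map $R\to S$.

The last assertion follows from naturality. Together with (b), it shows that $\varphi$ is local.
\end{proof}

\section{Torelli theorem: Plane curves}\label{curves}

We now apply Theorem~\ref{tannaka} to the functors defined by topological equivalences. We begin with an example in which the mechanism can be seen directly.

\begin{example}
Let $D$ be the union of four distinct lines $D_i=\{\ell_i=0\}$. Let $\lambda_1,\dots,\lambda_4$ be pairwise independent linear forms on $V=\C^2$. The module
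\[
E=\{v\in V\otimes\cO:\ \lambda_i(v)\in(\ell_i)\text{ for all }i\}
\]
is a connection with trivial monodromy. Its datum depends only on the four lines $\ker\lambda_i$, and $\lambda_1\colon E(D_1)\to\cO$ is an affine datum.

Since $E$ is graded, this datum is solvable if and only if there is a linear map $v\colon\C^2\to V$ with $\lambda_1\circ v=\ell_1$ and $\lambda_i\circ v\in\C\ell_i$ for all $i$. Such a map cannot have rank one, since its image would then lie in $\ker\lambda_2\cap\ker\lambda_3=0$. So the datum is solvable exactly when the $\ell_i$ and the $\lambda_i$ have the same cross-ratio.
\end{example}

We will use Artin's approximation theorem \cite{Art}: a formal solution of a system of analytic equations can be approximated to any order by a convergent solution.

\begin{theorem}\label{torelli}
Let $h\colon(X',D')\to(X,D)$ be a topological equivalence of reduced plane curve singularities. The following are equivalent.
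\begin{enumerate}
\item There is a biholomorphism $\varphi\colon(X',D')\to(X,D)$ such that $\varphi_*$ and $h_*$ are conjugate isomorphisms $\Gamma'\to\Gamma$.
\item The functor $h^*$ takes solvable affine data to solvable affine data.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $h^*\cong\varphi^*$ by Lemma~\ref{normalizer}, and (2) follows. Assume (2).

\emph{Step 1: a formal isomorphism.} Let $S=\widehat{\cO'}$, and let $\Phi(E)$ be the completion of $h^*E$. Property (a) is our hypothesis. By Proposition~\ref{maxideal} for $D'$, the image of $\Phi(q)$ is $\m_S$, so (b) holds. Theorem~\ref{tannaka} gives a homomorphism $\widehat\varphi\colon\widehat\cO\to S$ with
\[
\widehat\varphi(\m)S=\m_S,\qquad\widehat\varphi(f)S=f'S.
\]
It also gives natural, multiplicative, $\widehat\varphi$-semilinear maps $\eta_E\colon\widehat E\to\Phi(E)$. The first equation shows that $\widehat\varphi$ is an isomorphism, and so the $\eta_E$ are bijective.

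\emph{Step 2: convergence.} Apply Artin's theorem to the equation $f(\varphi_1,\varphi_2)=uf'$, with unknowns $\varphi_1,\varphi_2,u$. We obtain a biholomorphism $\varphi\colon(X',D')\to(X,D)$ which agrees with $\widehat\varphi$ to first order. We use the same letter for its action on functions.

The automorphism $\psi=\varphi^{-1}\circ\widehat\varphi$ of $\widehat\cO$ is tangent to the identity and preserves the ideal $(f)$. Hence $\theta=\log\psi$ is a formal logarithmic vector field vanishing at the origin. For every connection $E$, the operator $\nabla_\theta$ acts on the finite-dimensional spaces $E/\m^jE$. So $\exp(-\nabla_\theta)$ is defined on $\widehat E$. It is natural, multiplicative and $\psi^{-1}$-semilinear. Composing it with $\eta_E$, we get an isomorphism of tensor functors
\begin{equation}\label{formaliso}
\widehat{\varphi^*E}\cong\widehat{h^*E}
\end{equation}
with values in $\Free(S)$. We do not claim that it is horizontal.

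\emph{Step 3: fundamental groups.} Let $\rho\colon\Gamma\to Q$ be a finite quotient, and let $A$ be the algebra of germs of bounded holomorphic functions on the corresponding covering of $X\setminus D$. Near a point of $D_i^\times$, each sheet of the covering contributes a free module with basis $1,z^{1/e},\dots,z^{(e-1)/e}$. So $A$ is a connection, by Theorem~\ref{mebkhout}. Its unit, its product and the action of $Q$ are horizontal.

It follows that $\varphi^*A$ and $h^*A$ are finite free $\cO'$-algebras with an action of $Q$. Over $X'\setminus D'$, their spectra are the principal coverings defined by $\rho\circ\varphi_*$ and $\rho\circ h_*$. By \eqref{formaliso}, their completions are equivariantly isomorphic as algebras. Such an isomorphism is an invertible matrix satisfying polynomial equations with coefficients in $\cO'$. By Artin's theorem, there is a convergent one.

Therefore $\rho\circ\varphi_*$ and $\rho\circ h_*$ are conjugate. This holds for every $\rho$, so $\varphi_*h_*^{-1}$ is inner by Lemma~\ref{inner}.
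\end{proof}

Condition (2) involves infinitely many Riemann--Hilbert problems. To recognize the analytic type, one is enough.

\begin{theorem}\label{single}
Every reduced plane curve singularity $(X,D)$ has a solvable affine datum $p$ with the following property. If $h\colon(X',D')\to(X,D)$ is any topological equivalence for which $h^*p$ is solvable, then $(X',D')$ is biholomorphic to $(X,D)$.
\end{theorem}

\begin{proof}
A tensor product of maps $E_j\to\cO$ is surjective if and only if each factor is. So it suffices to find a finite set of solvable data which together have the stated property.

Suppose that there is none. Then, for each finite set $\Sigma$ of solvable data, we can choose a topological equivalence $h_\Sigma\colon(X,D_\Sigma)\to(X,D)$ which preserves the solvability of the members of $\Sigma$, with $D_\Sigma=\{f_\Sigma=0\}$ not isomorphic to $D$. Choose an ultrafilter on the set of all $\Sigma$ which contains $\{\Sigma:p\in\Sigma\}$ for every solvable $p$.

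Let $N=\mu+2$, and let $S$ be the ultrapower of $\cO/\m^N$. Then $S=k[x,y]/(x,y)^N$, where the ultrapower $k$ of $\C$ is algebraically closed. Let $\Phi(E)$ be the ultraproduct of the modules $h_\Sigma^*E/\m^Nh_\Sigma^*E$. These are free of the same finite rank, so $\Phi$ is a $\C$-linear tensor functor to $\Free(S)$. It satisfies (a) by the choice of the ultrafilter. The image of $\Phi(q)$ is $\m_S$ by Proposition~\ref{maxideal}, so it satisfies (b).

Theorem~\ref{tannaka} now gives generators $\xi=\varphi(x)$ and $\zeta=\varphi(y)$ of $\m_S$ such that $f(\xi,\zeta)$ is a unit times the class of $(f_\Sigma)_\Sigma$. These are finitely many polynomial equations and inequations in finitely many coefficients. They therefore hold for some $\Sigma$. For this $\Sigma$, there are coordinates $\xi_\Sigma,\zeta_\Sigma$ and a unit $u$ with
\[
f(\xi_\Sigma,\zeta_\Sigma)\equiv uf_\Sigma\pmod{\m^{\mu+2}}.
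\]
By finite determinacy, $D_\Sigma$ is isomorphic to $D$. This is a contradiction.
\end{proof}

\begin{remark}
The datum $p$ may be chosen with virtually abelian monodromy. Indeed, the proofs of Theorems~\ref{tannaka} and~\ref{single} apply to any full subcategory which contains $W$, $\cO$ and $\cO(-D)$ and is closed under sums, tensor products, duals and kernels. We may take the connections whose monodromy factors through that of $W$, and this group is virtually abelian because $\alpha$ is rational. The argument gives no bound on the rank of $p$.
\end{remark}

\section{Torelli theorem: Higher dimensions}\label{higher}

By Theorem~\ref{mebkhout}, the affine group cannot be replaced by the general linear group in dimension two. We first show that it can in dimension three. We then turn to isolated singularities in any number of variables.

\subsection{The extension problem for vector bundles}

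For a plane curve $D=\{f=0\}$, let $B(D)\subset X\times\C$ be the free divisor $\{zf(x,y)=0\}$.

\begin{corollary}\label{linear}
For every reduced plane curve singularity $D$, there is a realizable datum $U\in\Mon(B(D))$ with the following property. If $h\colon(X',D')\to(X,D)$ is a topological equivalence and $(h\times\mathrm{id})^*U$ is realizable, then $(X',D')\cong(X,D)$.
\end{corollary}

\begin{proof}
Let $p\colon V\to\one$ be given by Theorem~\ref{single}. Let $U$ be $V$, with trivial monodromy around $\{z=0\}$, and filtered along this component by $F^0=\ker p$ and $F^{-1}=V$.

Write $\cO_3$ for the local ring of $X'\times\C$. Let $p'\colon E'\to\cO'$ be the map defined by $h^*p$, and let $\mathfrak a$ be its image. Away from the singular locus, the connection of $(h\times\mathrm{id})^*U$ is the kernel of
\[
(p',-z)\colon(E'\otimes\cO_3)\oplus\cO_3\to\cO_3.
\]
This kernel is reflexive, so the datum is realizable if and only if the kernel is free. This holds exactly when the cokernel $\cO_3/(\mathfrak a,z)$ has projective dimension at most two. The cokernel has finite length, so its projective dimension is three unless it is zero. Thus the datum is realizable if and only if $h^*p$ is solvable.
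\end{proof}

\begin{corollary}\label{families}
Let $\mathcal D=\{F=0\}\subset X\times T$ be a deformation of a reduced plane curve singularity $D$ over a smooth germ $T$. Suppose that the inclusion of the central fibre induces an isomorphism of peripheral systems, as is the case for an equisingular deformation. Then every datum in $\Mon(\mathcal D)$ is realizable if and only if the deformation is trivial.
\end{corollary}

\begin{proof}
If the deformation is trivial, we pull back the connections given by Theorem~\ref{mebkhout}.

Conversely, suppose that all data are realizable. We obtain a tensor functor $\Conn(X,D)\to\Conn(X\times T,\mathcal D)$. Its composite with restriction to the central fibre preserves monodromy data, and so is isomorphic to the identity. Its completion therefore satisfies (b), and satisfies (a) by Nakayama's lemma.

Let $\varphi$ be given by Theorem~\ref{tannaka}. Then $\varphi(x),\varphi(y)$ restrict to formal coordinates on the central fibre, and $f(\varphi(x),\varphi(y))$ is a unit times $F$. This is a formal trivialization. Artin's theorem provides a convergent one.
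\end{proof}

\subsection{Fibres at the origin}

The direct analogue of Theorem~\ref{torelli} fails for isolated singularities $\{f=0\}\subset\C^n$ with $n\geq3$. There $\Gamma=\Z$, every datum is pulled back by $f$ from a disc, and so every affine datum is solvable. We will instead work along the discriminant. The functor $E\mapsto E(0)=E/\m E$ takes the place of Theorem~\ref{tannaka}.

In this subsection, $(X,D)$ and $(X',D')$ are reduced hypersurface germs of any dimension. We fix an isomorphism of their peripheral systems under which an affine datum is solvable for $D$ if and only if it is solvable for $D'$. It induces a tensor equivalence
\[
\Phi\colon\Conn(X,D)\to\Conn(X',D'),
\]
and a map $p\colon E\to\cO$ is surjective if and only if $\Phi(p)$ is.

For a horizontal map $u\colon E\to F$, apply this to the maps $\wedge^rE\otimes\wedge^rF^*\to\cO$ defined by $\wedge^ru$. We see that $\Phi$ preserves the rank of $u$ at the origin. It also preserves the ranks of $u$ on $X\setminus D$ and along each $D_i^\times$, since these are read off from the orders of the flat sections $\wedge^ru$. In particular, $\Phi$ preserves injections and short exact sequences.

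\begin{lemma}\label{fibres}
Let $E_1,\dots,E_s$ be connections, and let $u_1,\dots,u_m$ be horizontal maps between tensor products of them. There are linear isomorphisms $E_j(0)\cong\Phi(E_j)(0)$ which carry each $u_a(0)$ to $\Phi(u_a)(0)$.
\end{lemma}

\begin{proof}
Choose bases of the fibres. The two collections of maps become points $w,w'$ of a tensor representation $U$ of $G=\prod_jGL(\operatorname{rk}E_j,\C)$. The ideal of the orbit closure $\overline{Gw}$ is generated by a $G$-submodule $N$ of the space $\C[U]_{\le d}$ of polynomials of some bounded degree. Choose an equivariant projector from $\C[U]_{\le d}$ onto $N$.

By the first fundamental theorem of invariant theory, this projector is built from permutations, evaluations and coevaluations. The same expression defines a horizontal endomorphism of the connection $\mathcal P$ obtained from the $E_j$ by the tensor construction $\C[U]_{\le d}$. Compose it with evaluation on the flat section $(u_1,\dots,u_m)$. This gives a horizontal map $p\colon\mathcal P\to\cO$, whose construction commutes with $\Phi$.

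Since $N$ vanishes at $w$, the map $p$ is not surjective. Hence $\Phi(p)$ is not surjective, and $N$ vanishes at $w'$. So $w'\in\overline{Gw}$. By symmetry, $w\in\overline{Gw'}$. Two orbits with the same closure are equal.
\end{proof}

Let $\cM(X,D)$ be the category of logarithmic modules which have projective dimension at most one over $\cO$ and are quotients of connections. If $M\in\cM(X,D)$ and $E\to M$ is a horizontal surjection from a connection, then its kernel $K$ is a connection. We set
\[
\Phi(M)=\Phi(E)/\Phi(K).
\]
Since $\Phi$ preserves short exact sequences, this quotient is unchanged if $E$ is replaced by a connection which surjects onto $E$.

Given a morphism $M\to M_1$ and a presentation $E_1\to M_1$, the fibre product $E\times_{M_1}E_1$ is the kernel of a surjection $E\oplus E_1\to M_1$. So it is a connection, and it surjects onto $E$. Its projection to $E_1$ defines a map $\Phi(M)\to\Phi(M_1)$. Any two choices of presentations are dominated by a third in the same way. Thus $\Phi$ extends to an equivalence $\cM(X,D)\to\cM(X',D')$.

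Let $A$ be the normalization of the local ring $\cO_D$, and define $A'$ similarly. Derivations of $\cO_D$ extend to $A$ \cite{Sei}, so $A$ is a logarithmic module.

\begin{proposition}\label{normalization}
If $A\in\cM(X,D)$ and $A'\in\cM(X',D')$, then the algebras $A/\m A$ and $A'/\m'A'$ are isomorphic.
\end{proposition}

\begin{proof}
Choose a presentation $A=E/K$ in which $E$ has a summand $\cO$ mapping to $A$ by the unit. The module $\Phi(A)$ is the cokernel of an injective square matrix, so it has no embedded primes.

The map $K\to E$ is invertible off $D$ and is not invertible along any component of $D$. The map $\cO\oplus K\to E$ is surjective on $X^\times$, and the composite $\cO(-D)\to\cO\to A$ is zero. All of these properties are preserved by $\Phi$. Hence there is a horizontal map $\cO_{D'}\to\Phi(A)$ which is an isomorphism away from the singular locus. This identifies $\Phi(A)$ with a fractional ideal of $\cO_{D'}$ containing $1$.

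The product of $A$ gives a horizontal map $E\otimes E\to A$ which kills $K\otimes E$ and $E\otimes K$. Applying $\Phi$, we get a bilinear product on $\Phi(A)$ with unit $1$. Since $1$ generates $\Phi(A)$ generically, this is the usual product of fractions. So $\Phi(A)$ is a ring which is finite over $\cO_{D'}$, and therefore $\Phi(A)\subset A'$. This inclusion is horizontal, because it is so generically.

By symmetry, $\Phi^{-1}(A')\subset A$, which gives a map $A'\to\Phi(A)$. The composite $A'\to\Phi(A)\to A'$ fixes $1$, so it is the identity. Thus $\Phi(A)=A'$ as algebras.

Let $Q$ be the connection $(E\otimes E)\times_AE$. The algebra $A/\m A$ is determined by the fibres at the origin of the three maps
\[
K\to E,\qquad Q\to E\otimes E,\qquad Q\to E.
\]
Its underlying space is the cokernel of the first. To multiply two elements, lift their tensor product along the second map, which is surjective, and apply the third. The images of these maps under $\Phi$ determine $A'/\m'A'$ in the same way. We conclude by Lemma~\ref{fibres}.
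\end{proof}

\subsection{Isolated hypersurface singularities}

Let $g\colon(\C^{n+1},0)\to(\C,0)$, with $n\ge1$, have an isolated critical point of Milnor number $\mu$. Choose functions $g_j$ vanishing at the origin such that $1,g_1,\dots,g_{\mu-1}$ is a basis of the Milnor algebra, and set $G(x,t)=g(x)+\sum t_jg_j(x)$. The \emph{discriminant} $\Delta(g)\subset X=(\C^\mu,0)$ is the set of critical values of the map $(x,t)\mapsto(G(x,t),t)$. We use the following classical facts; see \cite{Sa83} and \cite[Chapters 5 and 10]{Her}.
\begin{itemize}
\item The critical locus is smooth and is the normalization of $\Delta(g)$. If $A$ is its local ring, then $A/\m A$ is the Tjurina algebra $\C\{x\}/(g,\partial_0g,\dots,\partial_ng)$.
\item Let $\Omega^\bullet$ denote the germs of forms relative to $t$. The Brieskorn lattices
\[
H'=\frac{dG\wedge\Omega^{n}}{dG\wedge d\Omega^{n-1}}\ \subset\ H''=\frac{\Omega^{n+1}}{dG\wedge d\Omega^{n-1}}
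\]
are free $\cO$-modules of rank $\mu$. On each of them, the Gauss--Manin connection is logarithmic along $\Delta(g)$. The quotient $H''/H'$ is a free $A$-module of rank one.
\end{itemize}

\begin{lemma}\label{presented}
Let $\Delta=\Delta(g)$. Then $A\in\cM(X,\Delta)$.
\end{lemma}

\begin{proof}
For a logarithmic module $M$ which is a maximal Cohen--Macaulay $\cO_\Delta$-module, put
\[
M^\vee=\Hom_\cO(M,\cO(\Delta)/\cO).
\]
This is a module of the same kind, and $M^{\vee\vee}=M$. All such modules have projective dimension one over $\cO$. If $M=E/K$ is a presentation by connections, then $M^\vee=K^*/E^*$. So this duality preserves membership in $\cM(X,\Delta)$.

Let $M=H''/H'$. Then $M$ and $M^\vee$ are quotients of connections. The action of $A$ on $M$ is horizontal, since this is true over the smooth locus of $\Delta$, where $A=\cO_\Delta$. Hence the map
\[
M\otimes_\cO M^\vee\to A^\vee,\qquad v\otimes\lambda\mapsto\big(a\mapsto\lambda(av)\big),
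\]
is horizontal. It is surjective because $M\cong A$ as an $A$-module. Thus $A^\vee\in\cM(X,\Delta)$, and so $A=A^{\vee\vee}\in\cM(X,\Delta)$.
\end{proof}

\begin{theorem}\label{discriminant}
Let $g$ and $g'$ have isolated critical points at the origin of $\C^{n+1}$, with $g(0)=g'(0)=0$. The hypersurface germs $\{g=0\}$ and $\{g'=0\}$ are isomorphic if and only if there is an isomorphism between the peripheral systems of $\Delta(g)$ and $\Delta(g')$ which identifies their solvable affine data.
\end{theorem}

\begin{proof}
Isomorphic hypersurface germs have the same Milnor number. Their versal deformations over $\C^\mu$ are then isomorphic, and so are their discriminants.

Conversely, suppose that we are given such an isomorphism of peripheral systems. By Lemma~\ref{presented} and Proposition~\ref{normalization}, the Tjurina algebras of $g$ and $g'$ are isomorphic. By the theorem of Mather and Yau \cite{MY}, isolated hypersurface singularities of the same dimension with isomorphic Tjurina algebras are isomorphic.
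\end{proof}

\end{document}
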